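# The largest magnetic fields in bouncing cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study magnetogenesis from a coupling $f^2F^2$ in nonsingular bounce cosmology and determine how large the resulting field can be. Treating the amplified field as classical and Gaussian, we prove that for every coupling history $f\ge1$ its stress leaves tensor perturbations that cannot be tuned away. This bounds the magnetic field in a wide class of backgrounds, including matter, ekpyrotic and matter-ekpyrotic bounces. In particular, a nanogauss field on megaparsec scales requires reheating below about 30 GeV. We also construct an exactly solvable coupling with a flat spectrum that attains the bound, up to a constant, for a contraction with any constant equation of state. In ekpyrotic contraction it outperforms the usual power-law coupling by a factor exponential in the number of e-folds.

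## I. Introduction

Gamma-ray observations of blazars point to intergalactic magnetic fields of at least $10^{-16}$ G on megaparsec scales [1], while the cosmic microwave background (CMB) limits them to a few nanogauss [2]. A primordial origin requires the breaking of conformal invariance, most simply by a coupling $f^2F^2$ [3]. In inflation, weak coupling and small backreaction restrict this mechanism severely, whatever the form of $f$ [4–7]. Green and Kobayashi found that $10^{-15}$ G at 1 Mpc needs reheating below about 100 MeV [6].

Bouncing universes seem more promising. Qian, Cai, Easson and Guo [8] showed that $f\propto a^n$ gives a scale-invariant field in ekpyrotic contraction, without strong coupling and with subdominant energy. Other couplings and backgrounds have been explored in Refs. [9–12], and Ref. [13] recently applied the model of Ref. [8] to black hole formation. These works control the backreaction by comparing energy densities.

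The anisotropic stress matters as well. Caprini and Durrer used it to constrain magnetic fields in the expanding universe [14]. Sourced tensor modes have been computed in contraction for particular couplings [15], and Grain and Vennin studied the shear sourced by a scalar field [16]. Frion et al. [11] left the gravitational-wave constraint on their bounce model for future work. To our knowledge, no limit valid for all couplings has been obtained for a bounce.

In this paper we derive such a limit and show that it is parametrically optimal. Let $\bar B$ be the present magnetic amplitude at wave number $k$, and let $h_*$ be the largest tensor amplitude at wave numbers below $2k$. Let $\rho_r$, $a_r$ and $k_r=a_rH_r$ refer to reheating. Under the assumptions of Sections II and III, every coupling obeys

$$\bar B^2\le124\,h_*\,\rho_ra_r^4\,\frac{k}{k_r}.\tag{1}$$

For a contraction with constant equation of state $w>-1/3$, $w\ne1$, followed by prompt reheating, the largest attainable field is

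$$\bar B_{\max}^2\asymp h_*\,\rho_ra_r^4\left(\frac k{k_r}\right)^{n},\qquad n=\max\left(1,\frac{6w-2}{3w+1}\right).\tag{2}$$

Here $\asymp$ means equality up to factors depending only on $w$. The coupling of Ref. [8] has $n=2$.

The origin of the limit is simple. By Faraday's law, a magnetic field of wave number $k$ cannot be built unless the time integral of the comoving energy density is at least of order $\bar B^2/k$. The accompanying stress accumulates as shear, which is carried through the bounce. The difficulty is that the tensor Green function oscillates, so a suitable $f$ might produce cancellations. We exclude this with a positivity property of that Green function.

Section II introduces the model and its tensor source. Section III specifies the backgrounds and proves the positivity property. Section IV presents the solvable coupling. Section V treats the backreaction and derives Eqs. (1) and (2). Section VI concludes.

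## II. The model and its tensor source

We take

$$S=\int d^4x\sqrt{-g}\left[\frac{M^2}{2}R+\mathcal L_{\rm bounce}-\frac14f^2F^2\right],\tag{3}$$

where $M$ is the reduced Planck mass. The background is spatially flat, with conformal time $\eta$, $\mathcal H=a'/a$, and $a=1$ today. The coupling is an arbitrary function $f(\eta)\ge1$ that equals one from the reheating time $\eta_r$ onward. The plasma then freezes the magnetic flux.

We assume that $\mathcal L_{\rm bounce}$ leaves the tensor equation of general relativity intact, as in the model of Ref. [17]. We work to leading order in the electromagnetic stress and take it to be the only anisotropic stress. With $g_{ij}=a^2(\delta_{ij}+h_{ij})$ and comoving fields $\mathbf e=-\mathbf A'$, $\mathbf b=\nabla\times\mathbf A$,

$$(a^2h_{ij}')'-a^2\nabla^2h_{ij}=-\frac{2f^2}{M^2}\,[e_ie_j+b_ib_j]^{TT}.\tag{4}$$

The source may begin at any finite time, however early. Independent free tensor modes only add power, so we omit them.

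We evaluate $h_{ij}$ at a time $\eta_f$ in the radiation era with $a(\eta_f)\ge10a_r$. The Green function for wave number $K$ satisfies

$$(a^2G_K')'+K^2a^2G_K=0,\qquad G_K(\eta_f)=0,\qquad a^2G_K'(\eta_f)=-1.\tag{5}$$

In particular, $G_0(\eta)=\int_\eta^{\eta_f}d\eta'/a^2$.

Expand the magnetic field in helicities $\lambda=\pm1$:

$$\mathbf b=\sum_\lambda\int\frac{d^3k}{(2\pi)^{3/2}}\,\frac{\pi\,\mathcal B_k(\eta)}{k^{3/2}}\,\xi_\lambda(\mathbf k)\,\boldsymbol\epsilon_\lambda(\mathbf k)\,e^{i\mathbf k\cdot\mathbf x}.\tag{6}$$

The $\xi_\lambda$ are unit Gaussian variables, and the power per $\ln k$ is $|\mathcal B_k|^2$. By Faraday's law, $\mathbf e$ has the same expansion with amplitude $-\lambda\mathcal E_k$, where $\mathcal E_k=\mathcal B_k'/k$. For the quantum field, $\mathcal B_k=k^{5/2}A_k/\pi$, with $A_k''+2(f'/f)A_k'+k^2A_k=0$.

Let $P_h$ be the power of $h_{ij}h_{ij}$ per $\ln K$. For $\mathbf k_1+\mathbf k_2=\mathbf K$, put $c_i=\hat{\mathbf k}_i\cdot\hat{\mathbf K}$. The overlap of $\boldsymbol\epsilon_\lambda(\mathbf k_i)$ with $\boldsymbol\epsilon_\sigma(\mathbf K)$ has modulus $(1+\sigma\lambda c_i)/2$, and $d^3k_1=2\pi k_1k_2\,dk_1dk_2/K$. Wick's theorem gives

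$$P_h(K)=\frac{K^2}{M^4}\iint_{|k_1-k_2|<K<k_1+k_2}\frac{dk_1dk_2}{k_1^2k_2^2}\left[\Theta_+|I_+|^2+\Theta_-|I_-|^2\right],\tag{7}$$

where equal and opposite helicities contribute

$$I_\pm=\int^{\eta_f}d\eta\,G_Kf^2\left(\mathcal B_{k_1}\mathcal B_{k_2}\pm\mathcal E_{k_1}\mathcal E_{k_2}\right),\tag{8}$$

$$\Theta_\pm=\tfrac18\left[(1+c_1)^2(1\pm c_2)^2+(1-c_1)^2(1\mp c_2)^2\right].$$

The weights satisfy $\Theta_++\Theta_-\le2$. With $\kappa=k_1-k_2$, the law of cosines gives

$$(1\pm c_1)(1\pm c_2)=\left(1-\frac{\kappa^2}{K^2}\right)\frac{(k_1+k_2\pm K)^2}{4k_1k_2},\qquad\text{so}\qquad\Theta_+\ge\frac14\left(1-\frac{\kappa^2}{K^2}\right)^2.\tag{9}$$

For the universal bound we treat the amplified field as a classical, centered, homogeneous, isotropic and nonhelical Gaussian field. Its time correlations are arbitrary. Define $\xi_\lambda$ as the normalized amplitude at $\eta_r$. At any other time the field is then (6), with real $\mathcal B_k$, plus a remainder independent of $\xi$. Terms of the stress that involve the remainder are uncorrelated with those quadratic in $\xi$. Hence (7) holds as a lower bound on $P_h$.

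Writing $P_B(k)=|\mathcal B_k(\eta_r)|^2$ for the present spectrum, we define

$$\bar B=\frac1{\ln2}\int_k^{2k}\frac{dk'}{k'}\sqrt{P_B(k')},\qquad h_*^2=\sup_{K<2k}P_h(K).\tag{10}$$

## III. Bouncing backgrounds

We impose three conditions on the background.

(i) The scale factor decreases to a single minimum and then increases.

(ii) There are a time $\eta_m$ in the contraction and a constant $\eta_*>\eta_m$ such that, with $s=\eta_*-\eta$,

$$\frac{a''}{a}\ge-\frac1{4s^2}\qquad\text{for }\eta\le\eta_m.\tag{11}$$

(iii) The remaining history is short compared with the wavelength. For some $\varepsilon\le10^{-2}$,

$$ks_m\le\varepsilon,\qquad k(\eta_f-\eta_m)\le\varepsilon,\qquad\nu\equiv s_m|\mathcal H_m|-\frac12+\frac{s_m}{a_m^2G_0(\eta_m)}\ge300\,\varepsilon^2.\tag{12}$$

The details of the bounce and of reheating are otherwise free.

Condition (ii) holds whenever $w>-1/3$ is nondecreasing before $\eta_m$. This covers any constant $w$, and matter contraction followed by ekpyrosis. To see this, put $p=2/(1+3w)$ and $\ell=1/|\mathcal H|$, so that $\ell'=-1/p$ and $a''/a=(1-1/p)/\ell^2$. Choose $s_m=p_m\ell_m$. Since $p$ is larger at earlier times, $s\le p\ell$. Thus, wherever $a''<0$, we have $-s^2a''/a\le p(1-p)\le1/4$. With this choice $\nu>p_m-1/2$, so the last inequality in (12) is automatic if $w\le1/3$ at $\eta_m$.

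Our reference background has $a\propto s^p$, followed by an instantaneous bounce into radiation with the same $|H|$. We call this prompt reheating. The parameter $q$ of Ref. [8] is related to $p$ by $p=q/(1-q)$. For $s\gg1/k_r$,

$$G_0\simeq\frac{s}{(1-2p)a^2}\quad\left(p<\tfrac12\right),\qquad G_0\simeq G_\infty=\frac{O(1)}{a_r^2k_r}\quad\left(p>\tfrac12\right),\tag{13}$$

and $G_0\propto\ln(k_rs)$ for $p=1/2$. Taking $s_m=(kk_r)^{-1/2}$ gives $\nu\simeq|p-1/2|$, or $\nu\simeq1/\ln(k_rs_m)$ for $p=1/2$. So (iii) holds for every $p>0$ once $k/k_r$ is small enough.

**Elementary bounds.** Let $g$ solve the differential equation in (5), starting from $g=0$ and $a^2|g'|=1$. The quantity $(a^2g')^2+K^2a^4g^2$ cannot increase in the direction of decreasing $a$. In that direction, therefore, $a^2|g'|\le1$ and $|g|\le\int d\eta/a^2$.

This gives $|G_K|\le G_0$ after the bounce. Before it, $G_K(\eta)$ is the conserved Wronskian of two such solutions, started at $\eta$ and at $\eta_f$. Evaluating the Wronskian at the bounce gives $|G_K|\le G_0$ again.

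Next write (5) as

$$G_K(\eta)=G_0(\eta)-K^2\int_\eta^{\eta_f}d\eta'\,[G_0(\eta)-G_0(\eta')]\,a^2(\eta')\,G_K(\eta').\tag{14}$$

If $\eta'$ precedes the bounce, $a^2(\eta')[G_0(\eta)-G_0(\eta')]\le\eta'-\eta$. If it follows the bounce, $a^2(\eta')G_0(\eta')\le\eta_f-\eta'$. With $\Delta=\eta_f-\eta$, the integral in (14) with $G_K$ replaced by $G_0$ is thus at most $G_0(\eta)\Delta^2/2$. Consequently

$$1-\tfrac12K^2\Delta^2\le G_K/G_0\le1,\tag{15}$$

and the coefficient of $K^{2n}$ in $G_K/G_0$ has modulus at most $(\Delta^2/2)^n$.

**A positivity criterion.** Call a function of $K$ *positive definite* if it has the form $\int J_0(Kr)\,d\mu(r)$ with a finite measure $\mu\ge0$. These are the radial positive-definite functions on the plane. The class is closed under products, positive combinations and locally uniform limits. A compactly supported member has a nonnegative integral against $K\,dK$.

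We use Askey's function [18],

$$F(K)=(1-K/2k)_+^2.$$

In units $2k=1$, the three-dimensional Fourier transform of $K^{2n}F$ is proportional to

$$S_n(r)=\frac1r\int_0^1t^{2n+1}(1-t)^2\sin(tr)\,dt,\qquad S_0=\frac{2(2r+r\cos r-3\sin r)}{r^5}.$$

For $r\le4$ we have $S_0\ge\frac1{30}-\frac{r^2}{630}\ge\frac1{126}$ and $|S_n|\le\frac1{30}$. For $r\ge4$ we have $S_0\ge3/(2r^4)$, while three integrations by parts give $|S_n|\le(16n^2+24n+12)/r^4$ for $n\ge1$. Therefore $|S_n|\le35^nS_0$ everywhere.

For a power series $m=\sum m_nK^{2n}$, define the submultiplicative norm $\|m\|=\sum|m_n|(140k^2)^n$. A function with a nonnegative three-dimensional transform is also positive definite on the plane. We conclude that

$$\|m-m_0\|\le m_0\quad\Longrightarrow\quad mF\ \text{is positive definite}.\tag{16}$$

**Positivity of the Green function.** For $\eta_m\le\eta<\eta_f$, the coefficient bound after (15) gives $\|G_K/G_0-1\|\le70\varepsilon^2/(1-70\varepsilon^2)\le71\varepsilon^2$. So $FG_K$ is positive definite there.

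For $\eta<\eta_m$, put $u=aG_K/\sqrt s$ and $U=a''/a+1/(4s^2)\ge0$. Then $\partial_s(s\,\partial_su)+K^2su=sUu$, or equivalently

$$u(s)=\alpha J_0(Ks)+\beta\,\mathcal G(s,s_m)+\int_{s_m}^sds'\,\mathcal G(s,s')\,s'U(s')\,u(s').\tag{17}$$

The operator on the left of the differential equation is the boost-invariant Klein–Gordon operator of mass $K$ in two-dimensional Milne coordinates. The retarded Klein–Gordon Green function is $\frac12J_0(K\times\text{proper time})$. Integrating it over rapidity gives

$$\mathcal G(s,s')=\int_0^{\ln(s/s')}d\theta\;J_0\!\left(K\sqrt{s^2+s'^2-2ss'\cosh\theta}\right),\tag{18}$$

which is positive definite.

It remains to examine $\alpha$ and $\beta$. Introduce

$$X=Ks_m,\qquad\gamma=\frac{G_K(\eta_m)}{G_0(\eta_m)},\qquad p_m=s_m|\mathcal H_m|,\qquad\Lambda=\frac{s_m}{a_m^2G_0(\eta_m)}.$$

Up to a common positive constant, matching at $\eta_m$ gives

$$\alpha=\frac{\gamma}{J_0(X)},\qquad\beta=\left[p_m-\frac12+\frac{XJ_1(X)}{J_0(X)}\right]\gamma+\Lambda\left[1-K^2\!\int_{\eta_m}^{\eta_f}\!a^2G_K\,d\eta\right].\tag{19}$$

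Their constant terms are $1$ and $\nu$. The Bessel series give $\|1/J_0-1\|\le36\varepsilon^2$ and $\|\gamma XJ_1/J_0\|\le71\varepsilon^2$.

Splitting the integral at the bounce gives $\int_{\eta_m}^{\eta_f}a^2G_0\,d\eta\le\Delta_ma_m^2G_0(\eta_m)+\Delta_m^2/2$. The nonconstant part of the last term in (19) therefore has norm at most $141\varepsilon^2(1+\Lambda/2)$. Since $|p_m-\frac12|+\Lambda\le\nu+1$, we obtain

$$\|\alpha-1\|\le110\,\varepsilon^2<1,\qquad\|\beta-\nu\|\le(71\nu+283)\,\varepsilon^2\le\nu.$$

By (16), $\alpha F$ and $\beta F$ are positive definite. Multiplying the convergent Volterra series for (17) by $F$ then gives a sum of positive-definite terms. We arrive at

$$F(K)\,G_K(\eta)\ \text{ is positive definite for every }\eta<\eta_f.\tag{20}$$

## IV. Magnetogenesis early in the contraction

The coupling of Ref. [8] reaches one only at the end of the contraction, leaving little conformal time for induction. We instead switch it off early and let Faraday's law act over a full wavelength. Induction after the coupling has stopped was emphasized by Kobayashi and Sloth [19] for the period following inflation.

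Choose a wave number $k_0\ll k_r$ and a time $\tau\ll1/k_0$. Set $\eta_1=\eta_r-1/k_0$, $L=3/k_0$ and $x=(\eta_1+\tau-\eta)/L$. We take

$$f=\frac{\tanh^2x}{\tanh^2(\tau/L)}\quad(\eta\le\eta_1),\qquad f=1\quad(\eta\ge\eta_1).\tag{21}$$

This coupling is bounded and monotone, and satisfies $f\ge1$. It can be written as a function of any monotonically rolling scalar. For $x\ll1$ it is the quadratic law known to give a flat electric spectrum [4,20]. Rounding the corner at $\eta_1$ over a time $\tau$ affects only modes with $k\gtrsim1/\tau$.

Let $T=\tanh x$, $C=\coth x$ and $y=kL$. The variable $v=fA_k$ obeys the Pöschl–Teller equation

$$v_{xx}+(y^2-2C^2-6T^2+8)\,v=0.$$

Define $g(T,C)=y^2+iy(C+3T)-3T^2$. Substitution verifies that the Bunch–Davies solution is

$$f\mathcal B_k=\frac{k^2e^{iyx}\,g(T,C)}{\sqrt2\,\pi\,(y+i)(y+3i)},\qquad f\mathcal E_k=-\frac{i\,k^2e^{iyx}\,g(C,T)}{\sqrt2\,\pi\,(y+i)(y+3i)}.\tag{22}$$

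With $C_1=\coth(\tau/L)$, define

$$B_*^2=\frac{9C_1^4}{2\pi^2L^4}\simeq\frac9{2\pi^2\tau^4},\qquad\omega(y)=\frac{y^4}{(y^2+1)(y^2+9)}.$$

As usual, we count a mode only after it has left the vacuum regime, here for $x\le1$ and $y\le1/x$. For these modes,

$$f^2\left(|\mathcal B_k|^2+|\mathcal E_k|^2\right)=B_*^2\,\omega\,\frac{2y^4+4y^2(C^2+T^2+3)+9(C^4+T^4)}{9C_1^4}\le5B_*^2\,\omega\,\frac{C^4}{C_1^4}.\tag{23}$$

The energy thus appears within a time of order $\tau$ before $\eta_1$.

At $\eta_1$ the field is electric, with $|\mathcal E_k|^2=B_*^2\omega$, up to corrections of order $(k+k_0)\tau$ that we drop. It then evolves freely, and at reheating

$$P_B(k)=B_*^2\,\omega(3k/k_0)\,\sin^2(k/k_0).\tag{24}$$

For $k_0\ll k\ll1/\tau$ this spectrum oscillates about the scale-invariant value $B_*^2/2$. For $k\ll k_0$ it falls as $k^6$. On the octave $[k_0,2k_0]$ we have $\bar B^2\ge0.45\sin^2(1)\,B_*^2>0.318\,B_*^2$.

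## V. Constraints from the backreaction

**Energy of the solvable model.** After $\eta_1$ the comoving electromagnetic energy is constant. It equals $B_*^2\ell_*/2$, where $\ell_*=\ln(1/k_0\tau)+O(1)$. On the reference background, $\rho a^4=\rho_ra_r^4\,(k_rs/p)^{2p-2}$. The largest energy fraction is therefore

$$\Omega_{\rm EM}=\frac{B_*^2\ell_*}{2\rho_ra_r^4}\times\begin{cases}(k_r/pk_0)^{2-2p},&p<1,\\1,&p\ge1.\end{cases}\tag{25}$$

In Ref. [8], the electric power exceeds the magnetic power by $(5k_r/pk)^2$ at the end of contraction. A scale-invariant field extending down to $k_0$ then has $P_B\sim\Omega_{\rm EM}\rho_ra_r^4\,(pk_0/5k_r)^2$. At equal $\Omega_{\rm EM}$ and for $p<1$, the coupling (21) increases the amplitude by

$$\frac5{\sqrt{\ell_*}}\left(\frac{k_r}{pk_0}\right)^{p}\sim e^{qN/(1-q)},\qquad e^N=\frac{k_r}{k_0}.\tag{26}$$

The figure $10^{-11}$ G quoted in Ref. [8] corresponds to $N\simeq7$. A field at 1 Mpc with reheating above 10 MeV requires $N>11$, so the two models must be compared at the same $N$.

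For $p\ge1$, Eq. (25) alone would allow a field close to a microgauss at any reheating temperature. The tensor modes forbid this.

**Tensor modes of the solvable model.** Put $\Gamma=\int_{\eta_1}^{\eta_f}G_0\,d\eta$. The bound $|G_K|\le G_0$, Eq. (23) and the Cauchy–Schwarz inequality give

$$|I_\pm|^2\le B_*^4\,\Gamma^2\,\omega(k_1L)\,\omega(k_2L),$$

up to corrections that are negligible in (7) when $K\tau\ll1$.

By symmetry, take $k_1<k_2$ in (7). Then $k_2\ge\max(k_1,K/2)$, and $k_2$ ranges over an interval of length $\min(2k_1,K)$. Using $\omega\le y^2/(y^2+9)$, we find

$$P_h(K)\le\left(\frac{B_*^2\Gamma}{M^2}\right)^2\left[16\ln\left(1+\frac{K^2}{4k_0^2}\right)+\frac{32}3\right].\tag{27}$$

The bracket may also be replaced by $4K^3\int\omega^2dk/k^4\le\pi(K/k_0)^3$, which is stronger at small $K$. At $k=k_0$, Eq. (27) yields

$$h_*\le4.7\,\frac{B_*^2\Gamma}{M^2}\le15\,\frac{\bar B^2\Gamma}{M^2}.\tag{28}$$

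**The bound for arbitrary couplings.** We now let $f\ge1$ be arbitrary and use units $k=1$. Consider

$$Q=\int_0^2K\,dK\,F(K)\int_1^2\!\!\int_1^2\frac{dk_1dk_2}{k_1k_2}\,\frac3{4K}\left(1-\frac{\kappa^2}{K^2}\right)_+I_+.\tag{29}$$

The integration region lies within that of (7). At fixed $K$, its area is at most $2K$. Equations (7) and (9) and the Cauchy–Schwarz inequality give

$$Q\le\frac32M^2h_*\int_0^2F(K)\sqrt{\frac2K}\,dK=\frac{16}5M^2h_*.\tag{30}$$

To bound $Q$ from below, let $j(x)=3(\sin x-x\cos x)/x^3$, so that

$$\frac3{4K}\left(1-\frac{\kappa^2}{K^2}\right)_+=\int\frac{dz}{2\pi}\,j(Kz)\,e^{i\kappa z}.$$

Define

$$Y(z,\eta)=\int_1^2\frac{dk'}{k'}\,\mathcal B_{k'}e^{ik'z},\qquad Z(z,\eta)=\int_1^2\frac{dk'}{k'}\,\mathcal E_{k'}e^{ik'z}.$$

Because $\mathcal B$ and $\mathcal E$ are real,

$$Q=\int d\eta\int\frac{dz}{2\pi}\,f^2\,W\left(|Y|^2+|Z|^2\right),\qquad W(z,\eta)=\int_0^2K\,dK\,F\,G_K\,j(Kz).\tag{31}$$

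The function $j(Kz)$ is the Fourier transform of a uniform ball, so it is positive definite. By (20), $W\ge0$ for all $z$ and $\eta$. No epoch can therefore cancel the contribution of another, and we may restrict (31) to any region we like.

We have $1-x^2/10\le j(x)\le1$, and $uv\ge u+v-1$ for $u,v\le1$. Also $\int KF\,dK=1/3$ and $\int K^3F\,dK=4/15$. Together with (15), these give

$$W\ge\frac{G_0}5\left(1-\frac{z^2}{z_0^2}\right),\qquad z_0^2=\frac{15}2,\qquad\text{for }\eta_f-\eta\le1.\tag{32}$$

Faraday's law reads $Y'=-i\partial_zZ$. We test it with

$$\varphi=\vartheta(\eta)\,e^{-3iz/2}\,\psi(z),\qquad\psi=(1-z^2/z_0^2)_+^{3/2},$$

where $\vartheta$ rises linearly from 0 at $\eta_f-1$ to 1 at $\eta_r$. Condition (iii) gives $\vartheta'\le1/0.99$. Integration by parts yields

$$\int dz\,\varphi Y\Big|_{\eta_r}=\int_{\eta_f-1}^{\eta_r}d\eta\int dz\left(\varphi'Y+iZ\,\partial_z\varphi\right).\tag{33}$$

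For $|k'-\frac32|\le\frac12$,

$$\int\psi\cos\left[(k'-\tfrac32)z\right]dz\ge\frac{3\pi z_0}8\left(1-\frac{z_0^2}{48}\right)>0.994\,z_0.$$

The left side of (33) is thus at least $0.994\,z_0\bar B\ln2$.

Since $f\ge1$, the squared modulus of the right side is at most $2\pi Q\iint(|\varphi'|^2+|\partial_z\varphi|^2)/W$. With $J=\int_{\eta_f-1}^{\eta_r}d\eta/G_0$, Eq. (32) bounds this double integral by

$$5z_0\left[\frac{16}{15}\left(\frac1{0.99^2}+\frac94\right)+\frac45\right]J<21.5\,z_0J.$$

Hence $Q\ge\bar B^2/(104J)$. Combining this with (30) and restoring $k$ gives our main result:

$$\boxed{\;\bar B^2\le333\,M^2k^2\,h_*\,J,\qquad J=\int_{\eta_f-1/k}^{\eta_r}\frac{d\eta}{G_0(\eta)}.\;}\tag{34}$$

It holds for every $f\ge1$ and every background obeying (i)–(iii). The dynamical equation for the gauge field was not used.

Since $G_0$ decreases with time, $J\le1/[kG_0(\eta_r)]$. In the radiation era, $G_0(\eta_r)\ge0.9/(a_r^2k_r)$. Using $\rho_ra_r^4=3M^2a_r^2k_r^2$, we obtain Eq. (1).

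The role of the classical limit can be made explicit. For the quantum field, choose phases so that $\mathcal B_k(\eta_r)$ is real and positive, and write $\mathcal B=\mathcal B^R+i\mathcal B^I$. Taking the real part of $I_+$ turns (30) into

$$Q[\mathcal B^R]-Q[\mathcal B^I]\le\tfrac{16}5M^2h_*.$$

Here $\mathcal B^I$ is the decaying solution. If $Q[\mathcal B^I]\le\delta\,Q[\mathcal B^R]$ with $\delta<1$, Eq. (34) holds with an extra factor $1/(1-\delta)$. We make no claim about couplings that amplify the decaying solution as strongly as the growing one and later undo this coherently.

**Optimality.** Choosing $k_0=k$ and adjusting $\tau$ in (28), we find that the largest field compatible with a given $h_*$ satisfies

$$\frac{M^2h_*}{15\,\Gamma}\le\bar B_{\max}^2\le333\,M^2k^2J\,h_*.\tag{35}$$

On the reference background with $p>1/2$, Eq. (13) gives $\Gamma\simeq G_\infty/k$ and $J\simeq1/(kG_\infty)$. For $p<1/2$, let $a_k=a_r(k_r/pk)^p$ be the scale factor at $s=1/k$. Then

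$$\Gamma\simeq\frac1{(1-2p)(2-2p)\,k^2a_k^2},\qquad J\simeq\frac{1-2p}{2p}\,a_k^2.$$

In both cases the two sides of (35) scale in the same way, which proves Eq. (2). At $w=1$, both scale as $(k/k_r)/\ln(k_r/k)$.

The energy constraint is also met. For $p<1/2$, setting $B_*^2=M^2h_*/(4.7\,\Gamma)$ in (25) gives

$$\Omega_{\rm EM}\simeq\frac{(1-2p)(1-p)}{14p^2}\,\ell_*h_*,$$

which is small for small $h_*$. For $p>1/2$, $\Omega_{\rm EM}$ is further suppressed by a positive power of $k/k_r$.

**Field strengths.** Let $T_{\rm reh}$ be the reheating temperature and $g_*$ the number of relativistic degrees of freedom. Entropy conservation turns Eq. (1) into

$$\bar B\lesssim5\times10^{-9}\,{\rm G}\;\,h_*^{1/2}\left(\frac k{{\rm Mpc}^{-1}}\right)^{1/2}\left(\frac{\rm GeV}{T_{\rm reh}}\right)^{1/2}\left(\frac{100}{g_*}\right)^{1/4}.\tag{36}$$

The perturbative description itself requires $h_*<1$. A nanogauss field at $k=1\,{\rm Mpc}^{-1}$ then needs $T_{\rm reh}\lesssim30$ GeV. Reheating at $10^{15}$ GeV allows at most about $2\times10^{-16}$ G.

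If a flat spectrum extends to $k=0.005\,{\rm Mpc}^{-1}$, the CMB gives a stronger limit. We adopt $h_*=3\times10^{-5}$, for which $P_h$ is about ten times the limit of Ref. [21]. This step assumes that $P_h$ does not rise above that level beyond the present Hubble radius. It gives

$$\bar B\lesssim2\times10^{-12}\,{\rm G}\,\left(\frac{\rm GeV}{T_{\rm reh}}\right)^{1/2}\left(\frac{100}{g_*}\right)^{1/4},$$

which is below $4\times10^{-11}$ G for all $T_{\rm reh}\ge10$ MeV.

Observationally interesting fields remain possible. Take ekpyrotic contraction with $q=0.3$, prompt reheating at 100 GeV, and $k_0=1\,{\rm Mpc}^{-1}$. Choose $\tau$ so that $4.7B_*^2\Gamma/M^2=3\times10^{-5}$. Then $\ell_*\simeq49$, and the plateau of (24) has

$$B_*/\sqrt2\simeq6\times10^{-15}\ {\rm G},\qquad\Omega_{\rm EM}\simeq5\times10^{-5}.$$

The sourced tensor power is below $10^{-13}$ for $K\le0.05\,{\rm Mpc}^{-1}$. On the same background, the coupling of Ref. [8] gives about $10^{-16}$ G with $\Omega_{\rm EM}\sim1$, and about $10^{-18}$ G at equal backreaction. The reheating temperature in this example is a thousand times the inflationary limit of Ref. [6].

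## VI. Conclusion

We have determined the largest magnetic field that a weakly coupled $f^2F^2$ interaction can produce in a bounce while keeping the tensor perturbations below a given level. The limit (34) follows from Faraday's law and the positivity property (20), and it does not depend on the form of the coupling. In matter and radiation bounces it is stronger than the energy constraint by a factor of order $h_*k/k_r$ in the power spectrum. The coupling (21) attains it up to a constant, with a flat spectrum, and improves on the power-law coupling by the factor (26).

The numerical constants are not optimal. The two sides of (35) differ in amplitude by a factor of about 70 for $w<1$, and by about $35/\sqrt{p(1-p)}$ for $w>1$. The universal bound assumes a classical Gaussian field and the tensor equation of general relativity. The explicit model neglects charged particles before reheating, and we have not computed its scalar perturbations, which depend on the matter sector and may constrain it further.
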